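\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\gtop{g_4^{\mathrm{top}}}

\title{Three forbidden subwords for 3-braid knots with maximal 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baader, Lewark, Misev and Tru\"ol determined the 3-braid knots for which the topological 4-genus and the Seifert genus agree. We give a short proof of their theorem, based on three forbidden subwords in the band generators.
\end{abstract}

\maketitle

\section{Introduction}

The topological 4-genus of a knot $K$ is caught between two classical invariants, the signature and the Seifert genus~\cite{KT,P}:
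\begin{equation}\label{eq:KT}
|\sigma(K)| \leq 2\gtop(K) \leq 2g(K).
\end{equation}
In general, the second inequality may be an equality while the first one is strict, as happens for the figure-eight knot. Baader, Lewark, Misev and Tru\"ol discovered that no other closed 3-braid behaves in this way. The purpose of this note is to give a short proof of their result.

\begin{theorem}[{\cite[Theorem~1.1]{BLMT}}]\label{thm:main}
For every $3$-braid knot $K$ except the figure-eight knot, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|\sigma(K)|=2g(K)$.
\item $\gtop(K)=g(K)$.
\item Up to mirroring, $K$ is
\begin{itemize}
\item a connected sum $T(2,2m+1)\#T(2,2n+1)$ with $m,n\geq 0$,
\item a pretzel knot $P(2p,2q+1,2r+1,1)$ with $p\geq 1$ and $q,r\geq 0$, or
\item one of the torus knots $T(3,4)$ and $T(3,5)$.
\end{itemize}
\end{enumerate}
\end{theorem}

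The original proof, the only one we are aware of, divides the knots into three classes. Braid positive knots are covered by Liechti's classification~\cite{L}. Knots that are not strongly quasipositive, even after mirroring, are handled by means of Lee and Lee's classification of the 3-braid knots with $u(K)=g(K)$~\cite{LL}. The rest is a case analysis using two pictorial untwisting moves and McCoy's bound on $\gtop$~\cite{McC}.

Our proof needs neither of these classifications, and no twisting. We write $K$ as the closure of a word of length $2g(K)+2$ in the band generators $a,b,x$ and their inverses. This is possible by a theorem of Bennequin, on which \cite{LL} relies as well. If the word contains one of
\[
aa^{-1},\qquad a^2b^{-2},\qquad a^2bxabx,
\]
then $\gtop(K)<g(K)$. For the first two words, this follows from a one-line identity in the braid group. For the third one, it follows from Freedman's disc theorem and the linking numbers of three links. The knots that avoid all three words are then easy to list.

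Several of the ideas have predecessors. Lowering the genus by surgery on a subsurface with trivial Alexander polynomial is due to Rudolph~\cite{R2}; we use the homological version of Baader--Feller--Lewark--Liechti~\cite{BFLL}. Forbidden subwords of positive braids appear in \cite{BFLL} and~\cite{L}, where a class of self-linking zero is paired with one further Hopf band, just as it will be here. The block $abxabx$ is taken from~\cite{BLMT}, where it is removed by two twists. Lee and Lee also look for a pattern in a shortest word, namely $ab^{2k}a^{-1}$. The strongly quasipositive 3-braids with definite closure were listed by Boileau--Boyer--Gordon~\cite{BBG}. What we add is that the single word $a^2bxabx$ settles all strongly quasipositive knots, braid positive or not, and that a simple rewriting argument settles all the others.

The next section collects what we need about words in the band generators. The third section treats the forbidden subwords and proves Theorem~\ref{thm:main}.

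\section{Band words for 3-braids}\label{sec:words}

We keep the notation of~\cite{BLMT}. In $B_3=\langle a,b\mid aba=bab\rangle$, set $x=a^{-1}ba=bab^{-1}$ and $\delta=ba=ax=xb$. Write $\tau_1=a$, $\tau_2=b$, $\tau_3=x$, with indices read modulo~$3$, and write $\sim$ for conjugacy. Then
\begin{equation}\label{eq:rules}
\delta=\tau_{i+1}\tau_i,\qquad
\tau_i\delta=\delta\tau_{i+1},\qquad
\tau_1\tau_2\cdots\tau_t=\delta^t\tau_{t-1}^{-t}.
\end{equation}
The last rule follows by induction from the second one and $\tau_{t+1}=\delta\tau_t^{-1}$. The braid $\delta^3$ is the full twist; in particular, it is pure.

A \emph{word} is a word $w$ in the letters $a^{\pm1},b^{\pm1},x^{\pm1}$, and $|w|$ is its length. It is \emph{positive} if no inverses occur. A \emph{subword} is obtained by deleting letters, which need not be adjacent. The \emph{shift} replaces each $\tau_i^{\pm1}$ by $\tau_{i+1}^{\pm1}$; by~\eqref{eq:rules}, it is conjugation by~$\delta$. We say that $w$ \emph{contains} $w'$ if $w'$ is a subword of $w$ after cyclic permutations and shifts of~$w$.

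The closure of $w$ bounds the \emph{Bennequin surface} $F_w$. It consists of three parallel discs $D_1,D_2,D_3$ and, for each letter $\tau_i^{\pm1}$, a half-twisted band joining $D_i$ and~$D_{i+1}$. The bands are attached to each disc in the order of the letters. A subword $w'$ of $w$ gives a subsurface $F_{w'}\subset F_w$. If the closure of $w$ is a knot, then $|w|$ is even and $F_w$ has genus $|w|/2-1$.

\begin{theorem}[Bennequin~\cite{Be}; see also {\cite{BM} and \cite[Section~2]{LL}}]\label{thm:bennequin}
Every $3$-braid knot $K$ is the closure of a word $w$ such that $F_w$ has genus $g(K)$, that is, $|w|=2g(K)+2$.
\end{theorem}

We call such a word \emph{minimal} for~$K$. Any word of the same length that represents a conjugate braid is again minimal for~$K$, and $w^{-1}$ is minimal for the mirror of~$K$. (Orientations of knots play no role in Theorem~\ref{thm:main}.)

For positive words, we use the elementary existence part of Xu's normal form~\cite{Xu}, together with a parity observation from \cite[Section~3]{LL} and~\cite{BLMT}. We include the proof.

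\begin{lemma}\label{lem:form}
A positive word $w$ whose closure is a knot is conjugate to
\[
\delta^n\tau_1^{u_1}\cdots\tau_t^{u_t}\qquad\text{with } n,t\geq0 \text{ and } u_i\geq1,
\]
where either $t=0$, or $n+t\equiv0\pmod 3$ and some $u_i$ is at least~$2$.
\end{lemma}

\begin{proof}
Consider the conjugates of $w$ of the form $\delta^nW$, with $n\geq0$ and $W$ a positive word. They all satisfy $2n+|W|=|w|$. Choose one with $n$ maximal and, subject to this, with the least number $t$ of syllables in~$W$. A pair $\tau_{i+1}\tau_i$ of adjacent letters in $W$ would give a further factor $\delta$, which could be pulled to the left. So after shifting, $W=\tau_1^{u_1}\cdots\tau_t^{u_t}$.

Suppose $t\geq 1$. Conjugation allows us to move a letter $\tau_t$ from the end of $W$ to the beginning of $W$, where it becomes $\tau_{n+t}$. If $t\geq2$, move the whole last syllable. This would increase $n$ if $n+t\equiv2$, and decrease $t$ if $n+t\equiv1 \pmod 3$. If $t=1$, then $u_1$ is even because $|w|$ is. Moving a single letter then rules out $n+t\equiv2$, while $n+t\equiv1$ would make the braid pure. Hence $n+t\equiv 0 \pmod 3$.

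Finally, if all $u_i$ were $1$, the braid would equal $\delta^{n+t}\tau_{t-1}^{-t}$ by~\eqref{eq:rules}. Its permutation would have a fixed point, so its closure would not be a knot.
\end{proof}

The pretzel knots enter through the following known fact; a picture proof is given in \cite[Figure~2]{BLMT}.

\begin{lemma}\label{lem:pretzel}
For $p,q,r\geq1$, the closure of $a^pb^qx^r$ is $P(p,q,r,1)$.
\end{lemma}

\begin{proof}
We have $a^pb^qx^r\sim a^{p+1}b^qa^{-1}b^r$. The closed diagram of the latter braid consists of three tangles joined in a cycle. Two of them are the columns $b^q$ and $b^r$, with fractions $1/q$ and $1/r$. The third is the row $a^{p+1}$ stacked on the single crossing~$a^{-1}$, of which only the latter alternates with the columns. This is the rational tangle with fraction $\bigl(1-\frac1{p+1}\bigr)^{-1}=1+\frac1p$. Since rational tangles are determined by their fractions~\cite{C}, the link is $P(q,r,1,p)=P(p,q,r,1)$.
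\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first explain how to detect that $\gtop(K)<g(K)$. We need two standard constructions.

The first one is smooth~\cite{R1}. Suppose that a knot $K$ is the closure of a product of $m$ conjugates of $a^{\pm1}$ in~$B_3$. Each factor can be removed by a saddle move, so $K$ bounds an oriented ribbon surface made of three discs and $m$ bands. This surface has no closed component, hence it is connected, and
\begin{equation}\label{eq:ribbon}
\gtop(K)\leq g_4(K)\leq \frac m2-1,
\end{equation}
where $g_4$ denotes the smooth 4-genus.

The second one is the rank two case of \cite[Proposition~3]{BFLL}. It is a consequence of Freedman's theorem that knots with Alexander polynomial $1$ are topologically slice~\cite{F,FQ}.

\begin{theorem}\label{thm:freedman}
Let $F$ be a Seifert surface for a knot~$K$. If the Seifert form of $F$ has matrix $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ on some pair of classes in $H_1(F)$, then $\gtop(K)\leq g(F)-1$.
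\end{theorem}

\begin{proposition}\label{prop:forbidden}
Let $w$ be a minimal word for a knot~$K$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w$ contains $aa^{-1}$ or $a^2b^{-2}$, then $\gtop(K)\leq g_4(K)<g(K)$.
\item If $w$ contains $a^2bxabx$, then $\gtop(K)<g(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the word $w'$ in question is a subword of~$w$.

\emph{Part (a).} Deleting a letter $y$ from a word multiplies the braid by a conjugate of~$a^{\pm1}$, because $\alpha y\gamma=(\alpha y\alpha^{-1})\alpha\gamma$. Thus $w$ is the product of $|w|-|w'|$ such conjugates and~$w'$. Now $aa^{-1}$ is trivial, and
\[
a^2b^{-2}\sim (ba^2b^{-1})b^{-2}=x^2b^{-2}=a^{-1}\cdot(b^2ab^{-2}).
\]
In both cases, $w'$ is a product of $|w'|-2$ conjugates of~$a^{\pm1}$. So $w$ is a product of $|w|-2=2g(K)$ of them, and \eqref{eq:ribbon} gives the claim.

\emph{Part (b).} Let $V$ be the Seifert form of~$F_w$. Consider the quadratic form $Q(z)=-V(z,z)$ and the associated bilinear form
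\[
S(y,z)=Q(y+z)-Q(y)-Q(z)=-V(y,z)-V(z,y).
\]
If $z$ is the core of an annulus in $F_w$, then $Q(z)$ is the linking number of the two boundary components, with their boundary orientations. The following subwords and their cyclic permutations span annuli.
\begin{itemize}
\item $\tau_i^2$. The boundary is a positive Hopf link, so $Q=1$.
\item $axb=bab\sim ab^2$. The boundary is again a positive Hopf link, so $Q=1$.
\item $abx=\delta^3b^{-3}$. In the full twist, the first strand links each of the other two once, and it does not take part in $b^{-3}$. So $Q=2$.
\end{itemize}

Number the letters $a,a,b,x,a,b,x$ of $w'$ by $0,1,\ldots,6$. Let $e_j$ be the core of the $j$-th band, oriented from $D_i$ to $D_{i+1}$ if the letter is~$\tau_i$. Collapsing the three discs to points identifies $H_1(F_w)$ with the cycle group of a graph. Set
\[
A=e_1-e_4,\qquad B=e_5-e_2,\qquad X=e_3-e_6,\qquad C=e_2+e_4+e_6,
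\]
and $u=A+B+X$. Then $Q(A)=Q(B)=Q(X)=1$. Five more values can be read off from the list above:
\[
\begin{array}{l|ccccc}
\text{class} & C & C+A & C+B & C+X & C+u\\ \hline
\text{bands} & 2,4,6 & 1,2,6 & 4,5,6 & 2,3,4 & 1,3,5\\
\text{subword} & bax & abx & abx & bxa & axb\\
Q & 1&2&2&2&1
\end{array}
\]
The first four columns give $S(C,A)=S(C,B)=S(C,X)=0$. Hence $S(C,u)=0$, and
\[
Q(u)=Q(C+u)-Q(C)=0.
\]
Let $u'$ be obtained from $u$ by replacing $e_1$ with~$e_0$. The same computation gives $Q(u')=0$. The difference $v=u-u'=e_1-e_0$ has $Q(v)=1$, and therefore
\begin{equation}\label{eq:sum}
V(u,u')+V(u',u)=Q(v)-Q(u)-Q(u')=1.
\end{equation}

It remains to find the intersection number $u\cdot u'=-u\cdot v$. The classes $B$ and $X$ can be represented by curves disjoint from $v$, because the bands $0$ and $1$ are adjacent in~$F_{w'}$. The bands $0,1,4$ span a once-punctured torus, the standard Seifert surface of the trefoil, and $A,v$ is a basis of its homology. So $u\cdot v=A\cdot v=\pm1$, that is,
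\begin{equation}\label{eq:difference}
V(u,u')-V(u',u)=\pm1.
\end{equation}
By \eqref{eq:sum} and~\eqref{eq:difference}, one of $V(u,u')$ and $V(u',u)$ is $1$ and the other is~$0$. Thus Theorem~\ref{thm:freedman} applies to $F_w$, which has genus~$g(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:KT}, (i) implies (ii). We prove the two remaining implications in turn.

\smallskip
\emph{Part (1): (iii) implies (i).} This is classical. The knots $T(2,2m+1)$, $T(3,4)$ and $T(3,5)$ have genus $m$, $3$, $4$ and signature $-2m$, $-6$, $-8$, respectively~\cite{Lit}, and both invariants are additive. For the pretzel knots, we recall the argument for special alternating knots; the result is Murasugi's~\cite{M}. The standard diagram is alternating. The four regions between its columns form a checkerboard surface $F$, which is orientable because its graph, a $4$-cycle with multiple edges, is bipartite. The symmetrised Seifert form of $F$ is therefore a Goeritz form of an alternating diagram~\cite{GL}, and so it is definite. Hence $|\sigma(K)|=2g(F)\geq 2g(K)$, and (i) follows from~\eqref{eq:KT}.

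\smallskip
\emph{Part (2): (ii) implies (iii).} Assume $\gtop(K)=g(K)$. By Proposition~\ref{prop:forbidden}, no minimal word for $K$ or its mirror contains $aa^{-1}$, $a^2b^{-2}$ or $a^2bxabx$. Let $w$ be a minimal word for~$K$. Up to mirroring, there are two cases.

\begin{itemize}[leftmargin=0pt,itemindent=2.5em,itemsep=1ex]
\item \emph{The word $w$ has letters of both signs.} Since $w$ does not contain $aa^{-1}$, none of the three generators occurs with both signs. So one of the two signs is carried by a single generator. After mirroring and shifting, $w$ is a word in $a$, $x$, $b^{-1}$ in which $b^{-1}$ occurs. Among the minimal words of this kind, choose $w$ with the fewest letters~$x$.

If there is an $x$ at all, then some $x$ is cyclically preceded by $a$ or by~$b^{-1}$. In the first case, the substitution $ax=ba$ yields a minimal word in which both $b$ and $b^{-1}$ occur, which is forbidden. In the second case, the substitution $b^{-1}x=ab^{-1}$ contradicts the choice of~$w$. So $w$ is a word in $a$ and~$b^{-1}$, and both letters occur because $K$ is a knot.

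If one of the two letters occurs only once, then $K$ is a two-strand torus knot, and (iii) holds. Suppose that each occurs at least twice. Two occurrences of one letter cut the cyclic word into two arcs. Neither arc includes two occurrences of the other letter, since $w$ does not contain $a^2b^{-2}$. So each letter occurs exactly twice, and they alternate. Thus $w\sim(ab^{-1})^2$ and $K$ is the figure-eight knot, which we excluded.

\item \emph{The word $w$ is positive.} Take the conjugate $\delta^n\tau_1^{u_1}\cdots\tau_t^{u_t}$ given by Lemma~\ref{lem:form}. Spelling each $\delta$ as $ba$, $ax$ or $xb$ produces a minimal word for~$K$. In this way, \emph{each factor $\delta$ can supply any one positive letter we wish.}

Let $t=0$, so that $K=T(3,n)$. If $n\geq7$, the factors $\delta$ supply the subword $a^2bxabx$. Hence $n\in\{1,2,4,5\}$, and (iii) holds.

Let $t\geq1$. Then we can produce the subword
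\[
\tau_{1-n}\cdots\tau_{-1}\tau_0\,\tau_1^{u_1}\cdots\tau_t^{u_t}.
\]
It has $n+t$ syllables, each index exceeding the previous one by~$1$. This holds cyclically as well, since $3$ divides $n+t$. If $n+t\geq6$, take six cyclically consecutive syllables, starting at one with exponent at least~$2$. Up to a shift, they contain $a^2bxabx$. Hence $n+t=3$, which leaves the three braids
\begin{gather*}
\delta^2a^{u_1}=aba^{u_1+2}\sim a^{u_1+3}b,\qquad
\delta a^{u_1}b^{u_2}\sim a^{u_1+1}b^{u_2+1},\qquad
a^{u_1}b^{u_2}x^{u_3}.
\end{gather*}
The first two are of the form $a^kb^l$ with $k,l\geq1$. Their closure is $T(2,k)\#T(2,l)$, where $k$ and $l$ are odd because $K$ is a knot. The third one has even length and is not pure, so exactly one of its exponents is even. After a cyclic permutation and a shift, this exponent is~$u_1$. By Lemma~\ref{lem:pretzel}, $K$ is then one of the pretzel knots in~(iii).\qedhere
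\end{itemize}
\end{proof}

\begin{remark}
The case of mixed signs used only Proposition~\ref{prop:forbidden}(a). It therefore also shows that a 3-braid knot with $g_4(K)=g(K)$ is either the figure-eight knot or, up to mirroring, strongly quasipositive. This is the main step in the smooth analogue of Theorem~\ref{thm:main}, which is deduced from \cite{LL} in \cite[Section~3]{BLMT}.
\end{remark}

\begin{thebibliography}{BLMT}

\bibitem[BFLL]{BFLL} S.~Baader, P.~Feller, L.~Lewark and L.~Liechti, \emph{On the topological 4-genus of torus knots}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2639--2656; arXiv:1509.07634.

\bibitem[BLMT]{BLMT} S.~Baader, L.~Lewark, F.~Misev and P.~Tru\"ol, \emph{3-braid knots with maximal 4-genus}, arXiv:2303.11918.

\bibitem[Ben]{Be} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[BM]{BM} J.~S.~Birman and W.~W.~Menasco, \emph{Studying links via closed braids II: On a theorem of Bennequin}, Topology Appl. \textbf{40} (1991), 71--82.

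\bibitem[BBG]{BBG} M.~Boileau, S.~Boyer and C.~McA.~Gordon, \emph{On definite strongly quasipositive links and L-space branched covers}, Adv. Math. \textbf{357} (2019); arXiv:1811.08862.

\bibitem[Con]{C} J.~H.~Conway, \emph{An enumeration of knots and links, and some of their algebraic properties}, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\bibitem[Fre]{F} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[FQ]{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GL]{GL} C.~McA.~Gordon and R.~A.~Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[KT]{KT} L.~H.~Kauffman and L.~R.~Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976), 351--365.

\bibitem[LL]{LL} E.-K.~Lee and S.-J.~Lee, \emph{Unknotting number and genus of 3-braid knots}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1305.3455.

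\bibitem[Lie]{L} L.~Liechti, \emph{Positive braid knots of maximal topological 4-genus}, Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), 559--568; arXiv:1511.03883.

\bibitem[Lit]{Lit} R.~A.~Litherland, \emph{Signatures of iterated torus knots}, in: Topology of Low-Dimensional Manifolds, Lecture Notes in Math. \textbf{722}, Springer, 1979, 71--84.

\bibitem[McC]{McC} D.~McCoy, \emph{Null-homologous twisting and the algebraic genus}, in: 2019--20 MATRIX Annals, Springer, 2021.

\bibitem[Mur]{M} K.~Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem[Pow]{P} M.~Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[Ru1]{R1} L.~Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. \textbf{58} (1983), 1--37.

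\bibitem[Ru2]{R2} L.~Rudolph, \emph{Some topologically locally-flat surfaces in the complex projective plane}, Comment. Math. Helv. \textbf{59} (1984), 592--599.

\bibitem[Xu]{Xu} P.~Xu, \emph{The genus of closed 3-braids}, J. Knot Theory Ramifications \textbf{1} (1992), 303--326.

\end{thebibliography}

\end{document}
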